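\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\n}{{\bf n}}
\newcommand{\p}{{\bf p}}
\newcommand{\J}{{\bf J}}
\newcommand{\es}{{\bf e}_s}
\newcommand{\et}{{\bf e}_t}
\newcommand{\gf}{\mathfrak g}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A short existence proof for superconducting solutions of a reduced
Ginzburg-Landau model with strong currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Almog, Berlyand, Golovaty and Shafrir on
superconducting steady states that carry a strong current. One algebraic
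inequality controls the boundary layer, its correctors and the two-dimensional
remainder. The proof works for every normal conductivity, allows larger currents
and reaches the endpoint error exponent. We also show that the approximate
solution in the original statement lacks a first-order outer term, without which
the error estimates are false. We prove the estimates with this term restored.
\end{abstract}

\section{Introduction}

A current fed into a superconductor enters it as a normal current. If it is not
too strong, it is converted into supercurrent in a thin layer and crosses the bulk
without dissipation. When the magnetic field is neglected, the time-dependent
Ginzburg-Landau equations \cite{GE} for this process reduce formally \cite{Al} to
\[
\partial_tu+i\varphi u=\Delta u+u(1-|u|^2),\qquad
\sigma\Delta\varphi=\Div\Im(\bar u\nabla u),
\]
with $\partial_\n u=0$ and $-\sigma\partial_\n\varphi=j$ on the boundary. Here $u$
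is the order parameter, $\varphi$ the electric potential, $\sigma>0$ the normal
conductivity, $\n$ the outward normal, and $j$ the applied current, which has
zero mean.

Let the sample be $\Omega_\epsilon=\epsilon^{-1}\Omega$, where $\Omega\subset\R^2$
is a bounded smooth domain and $\epsilon$ is small. Write $u=\rho e^{i\chi}$ and
$\varphi=\epsilon^2\phi$. After rescaling to $\Omega$, steady states satisfy
\begin{equation}\label{main}
\begin{cases}
-\Delta\rho+\rho|\nabla\chi|^2=\epsilon^{-2}\rho(1-\rho^2)&\text{in }\Omega,\\
\sigma\epsilon^2\Delta\phi=\Div(\rho^2\nabla\chi)=\rho^2\phi&\text{in }\Omega,\\
\partial_\n\rho=\partial_\n\chi=0,\quad
-\sigma\epsilon^2\partial_\n\phi=j/\epsilon&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where we normalize $\int_\Omega\chi=0$. Both $\sigma$ and $j$ are independent of
$\epsilon$.

For the one-dimensional model we refer to \cite{IK,Al}. In two dimensions, Almog,
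Berlyand, Golovaty and Shafrir treated weak currents in \cite{weak}, and the
regime \eqref{main} in \cite{ABGS}, where our $\sigma$ is called $\sigma_0$. Lin
and Wei \cite{LW} solved the related problem of a subsonic superflow past an
obstacle, in which there is no electric potential. Our subject is the main theorem
of \cite{ABGS}. All our references to that paper are to its arXiv version, and
none of its results is used in our proofs.

In the bulk one expects $\phi\approx0$, $\chi\approx\zeta/\epsilon$ and
$\rho^2\approx1-|\nabla\zeta|^2$, where
\begin{equation}\label{outer}
\Div\big([1-|\nabla\zeta|^2]\nabla\zeta\big)=0\ \text{ in }\Omega,\qquad
[1-|\nabla\zeta|^2]\,\partial_\n\zeta=j\ \text{ on }\partial\Omega .
\end{equation}
Solutions of \eqref{outer} are understood to have a H\"older continuous gradient
in $\bar\Omega$.

Near the boundary, let $s$ be arclength, $t=d(x,\partial\Omega)$ and
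$\tau=t/\epsilon$. A prime denotes $\partial_\tau$. At a boundary point put
$z=(a,b)=(\partial_s\zeta,\partial_t\zeta)$ and $m=(1-|z|^2)^{1/2}$, so that
$j=-m^2b$. With $p$ standing for $\chi'$, the layer is governed by
\begin{equation}\label{inner}
\begin{cases}
-\rho''+\rho(\rho^2+a^2+p^2-1)=0&\text{in }\R_+,\\
\rho^2p-\sigma\varphi'-m^2b=0&\text{in }\R_+,\\
-\sigma\varphi''+\rho^2\varphi=0&\text{in }\R_+,\\
\rho'(0)=0,\quad\sigma\varphi'(0)+m^2b=0 .
\end{cases}
\end{equation}
Eliminating $p$ gives the inner problem of \cite{ABGS}, solved there for large
$\sigma$.

\begin{proposition}\label{prop:inner}
Let $\sigma>0$ and $|z|^2<11/36$. Then \eqref{inner} has exactly one solution with
$\rho\ge m$ and $w_z:=(\rho-m,p-b,\varphi)\in H^1(\R_+,\R^3)$. The function $w_z$
and all its derivatives decay exponentially, and
\begin{equation}\label{bound}
|p|+\sqrt\sigma\,|\varphi|\le|b| .
\end{equation}
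\end{proposition}

For an integer $N\ge1$, the uniform approximation has the form
\begin{equation}\label{approx}
(\rho_0,\chi_0,\epsilon^2\phi_0)=
\sum_{k=0}^N\epsilon^k\Big(r_k,\frac{\zeta_k}\epsilon,0\Big)(x)
+\Upsilon(t)\sum_{k=0}^{N-1}\epsilon^kW_k(s,\tau),
\end{equation}
up to the constant that gives $\chi_0$ zero mean. Here $\Upsilon$ is a cutoff equal
to $1$ near $t=0$. The leading terms come from \eqref{outer} and
Proposition~\ref{prop:inner}:
\begin{equation}\label{leading}
\zeta_0=\zeta,\quad r_0=(1-|\nabla\zeta|^2)^{1/2},\quad
W_0=\Big(\rho-m,\,-\int_\tau^\infty(p-b),\,\varphi\Big).
\end{equation}
The other terms solve linear problems, and $r_N$ is mollified if it is not $C^2$
(see Section~\ref{sec:uniform}). We write $\|\cdot\|_{k,2}$ for the $H^k$ norm.

\begin{theorem}\label{thm}
Let $N\ge1$, $0<\alpha<1$, $\partial\Omega\in C^{N+2,\alpha}$ and
$j\in C^{N+1,\alpha}(\partial\Omega)$. Assume that \eqref{outer} has a solution with
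$\|\nabla\zeta\|_\infty^2<11/36$. For every $\sigma>0$ there are $\epsilon_0,C>0$
such that, for $0<\epsilon<\epsilon_0$, problem \eqref{main} has a solution with
$\rho>0$ whose remainder
\begin{equation}\label{rem}
(\rho_1,\chi_1,\phi_1)=
\big(\rho-\rho_0,\ \epsilon(\chi-\chi_0),\ \epsilon^2(\phi-\phi_0)\big)
\end{equation}
satisfies
\begin{gather}
\|\rho_1\|_2+\|\chi_1\|_{1,2}+\|\phi_1\|_2\le C\epsilon^{N+1/2},\label{est1}\\
\|\rho_1\|_{1,2}+\|\chi_1\|_{2,2}+\|\phi_1\|_{1,2}
+\epsilon\big(\|\rho_1\|_{2,2}+\|\phi_1\|_{2,2}\big)\le C\epsilon^{N-1/2}.\label{est2}
\end{gather}
\end{theorem}

Theorem 1 of \cite{ABGS} corresponds to $N=2$, that is, to $j\in C^{3,\alpha}$. It
requires $\sigma$ to be large and
$\|\nabla\zeta\|_\infty^2<5/14-\sqrt{65}/70\approx0.242$, whereas
$11/36\approx0.306$. Its exponents are any numbers below $5/2$ and $3/2$. The
domain there is smooth, and at least $C^{3,\alpha}$. Our case $N=1$ gives existence
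in all such domains. For $N=2$ we use $C^{4,\alpha}$, because $W_1$ involves the
curvature and is differentiated twice in \eqref{est2}.

Our statement departs from the printed one in two further ways. First, the factors
$\epsilon$ and $\epsilon^2$ in \eqref{rem} are absent from the statement in
\cite{ABGS}, although \eqref{rem} is the quantity estimated in its proof.
Remark~\ref{rem:literal} gives the inequalities without these factors. Second, the
approximation in \cite{ABGS} has $r_1=\zeta_1=0$. This has to be corrected.

\begin{proposition}\label{prop:needed}
Under the hypotheses of Theorem~\ref{thm} with $N=2$, consider an approximation
\eqref{approx}--\eqref{leading} in which $r_1=\zeta_1=0$, the functions $r_2$ and
$\nabla\zeta_2$ are bounded, and $W_1$ and its first derivatives decay
exponentially in $\tau$. Suppose that \eqref{main} has solutions for which the left
sides of \eqref{est1} and \eqref{est2} are $\OO(\epsilon^2)$ and $\OO(\epsilon)$
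respectively. Then $j\,\partial_s\zeta\equiv0$ on $\partial\Omega$.
\end{proposition}

This condition fails in the unit disc for $\zeta=cx_1$ and $j=c(1-c^2)\cos s$,
however small $c\ne0$ is. The reason for the missing term is that the layer carries
an excess tangential current of total size $\OO(\epsilon)$, whose variation along
the boundary feeds the bulk. This is the displacement effect of boundary layer
theory \cite{Li}, computed formally for superflow past a disc in \cite{PNB}.

The proof in \cite{ABGS} expands the layer in $1/\sigma$, justifies the expansion
by a fixed point argument, estimates the tangential derivatives one at a time, and
gets coercivity by following the roots of a determinant across the layer. We avoid
all four steps. The elementary bound \eqref{bound} places the layer in a convex set
on which the system is monotone (Lemma~\ref{lem:key}). Uniqueness of the layer, its
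smooth dependence on $s$, the correctors and the two-dimensional coercivity all
follow from this. We keep from \cite{weak,ABGS} the idea of weighting the equation
for the potential by a constant, and the final contraction. As in \cite{LW}, we run
that contraction in $\Omega_\epsilon$, with errors in divergence form. Additive
layer correctors \cite{VL} and exponential weights \cite{Ag} are classical.

Section~\ref{sec:outer} treats the outer terms and Section~\ref{sec:inner} the
inner terms. Theorem~\ref{thm} and Proposition~\ref{prop:needed} are proved in
Section~\ref{sec:uniform}. The positive constants $C$ and $\gamma$ may change from
line to line, but never depend on $\epsilon$.

\section{Outer approximation}\label{sec:outer}

Let $\nabla_\epsilon=\epsilon\nabla$ and $\Delta_\epsilon=\epsilon^2\Delta$. For
$U=(\rho,\chi,\varphi)$ set
\begin{gather*}
F(U)=-\Delta_\epsilon\rho+\rho(\rho^2+|\nabla_\epsilon\chi|^2-1),\\
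\J(U)=\rho^2\nabla_\epsilon\chi-\sigma\nabla_\epsilon\varphi,\qquad
P(U)=-\sigma\Delta_\epsilon\varphi+\rho^2\varphi .
\end{gather*}
Thus $\J$ is the total current. For $\rho>0$ and $\varphi=\epsilon^2\phi$, problem
\eqref{main} is equivalent to
\begin{equation}\label{system}
\begin{cases}
F(U)=\Div\J(U)=P(U)=0&\text{in }\Omega,\\
\nabla_\epsilon\rho\cdot\n=0,\quad
\J(U)\cdot\n=-\sigma\nabla_\epsilon\varphi\cdot\n=j&\text{on }\partial\Omega .
\end{cases}
\end{equation}

The linearization of \eqref{outer} has the coefficient matrix
\[
A=r_0^2I-2\nabla\zeta\otimes\nabla\zeta\ge(1-3|\nabla\zeta|^2)I\ge I/12 .
\]
We use two standard consequences of Schauder theory for uniformly elliptic conormal
problems (\cite{ADN}, \cite[Ch.~10]{LU}). First,
$\zeta\in C^{N+2,\alpha}(\bar\Omega)$. Second, if $1\le l\le N+1$,
${\bf f}\in C^{l,\alpha}(\bar\Omega)$, and $h\in C^{l,\alpha}(\partial\Omega)$ has
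zero mean, then
\begin{equation}\label{conormal}
\Div(A\nabla u+{\bf f})=0\ \text{ in }\Omega,\qquad
(A\nabla u+{\bf f})\cdot\n=h\ \text{ on }\partial\Omega
\end{equation}
has a unique solution $u\in C^{l+1,\alpha}(\bar\Omega)$ with zero mean.

Let $U_o=(r,\theta/\epsilon,0)$, where $r=\sum_{k\le N}\epsilon^kr_k$ and
$\theta=\sum_{k\le N}\epsilon^k\zeta_k$. Then $P(U_o)=0$. Denote by $F_k$ and
$\J_k$, for $k\le N$, the coefficients of $\epsilon^k$ in
\[
F(U_o)=-\epsilon^2\Delta r+r(r^2+|\nabla\theta|^2-1),\qquad\J(U_o)=r^2\nabla\theta .
\]
By \eqref{outer} we have $F_0=0$, $\Div\J_0=0$ and $\J_0\cdot\n=j$. The terms will
have the regularity
\begin{equation}\label{reg}
r_k,\ \nabla\zeta_k\in C^{N+1-k,\alpha}(\bar\Omega).
\end{equation}

\begin{lemma}\label{lem:outer}
Let $1\le k\le N$, and let the terms of index less than $k$ satisfy \eqref{reg}. For
every $h\in C^{N+1-k,\alpha}(\partial\Omega)$ with zero mean there are
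$r_k,\zeta_k$ satisfying \eqref{reg} such that $F_k=0$, $\Div\J_k=0$ and
$\J_k\cdot\n=h$.
\end{lemma}

\begin{proof}
We have
\[
F_k=2r_0(r_0r_k+\nabla\zeta\cdot\nabla\zeta_k)+f,\qquad
\J_k=r_0^2\nabla\zeta_k+2r_0r_k\nabla\zeta+{\bf g},
\]
where $f$ and ${\bf g}$ are polynomials in $r_i,\nabla\zeta_i$ $(i<k)$ and, if
$k\ge2$, in $\Delta r_{k-2}$. They belong to $C^{N+1-k,\alpha}$. Solving $F_k=0$
for $r_k$ gives $\J_k=A\nabla\zeta_k+{\bf g}-f\nabla\zeta/r_0$, and
\eqref{conormal} provides $\zeta_k$.
\end{proof}

The flux $h$ will be dictated by the boundary layer.

\section{Inner approximation}\label{sec:inner}

\subsection{A monotonicity inequality}

Multiply the three equations in \eqref{system} by $\eta$, $-\epsilon\omega$ and
$3\sigma v$, add them, and integrate by parts. With $V=(\eta,\omega,v)$, the
resulting integrand is $G(Z(U))\cdot Z(V)$, where
\begin{gather*}
Z(U)=(\rho,\varphi,\nabla_\epsilon\rho,\nabla_\epsilon\chi,\nabla_\epsilon\varphi)\in\R^8,\\
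G(\rho,\varphi,{\bf u},\p,{\bf w})=
\big(\rho(\rho^2+|\p|^2-1),\ 3\sigma\rho^2\varphi,\ {\bf u},\
\rho^2\p-\sigma{\bf w},\ 3\sigma^2{\bf w}\big).
\end{gather*}
The matrix $DG$ depends only on $(\rho,\p,\varphi)$.

\begin{lemma}\label{lem:key}
On each compact subset of the open convex set
\[
\KK=\big\{(\rho,\p,\varphi):\ \rho>5/6,\ \ |\p|^2+\sigma\varphi^2<11/36\big\}
\]
there is $c>0$ such that $DG\,Y\cdot Y\ge c|Y|^2$ for all $Y\in\R^8$.
\end{lemma}

\begin{proof}
For $Y=(\eta,v,{\bf u},\boldsymbol\xi,{\bf w})$, completing squares gives
\begin{multline*}
DG\,Y\cdot Y=|{\bf u}|^2+3\big|\sigma{\bf w}-\tfrac16\boldsymbol\xi\big|^2
+3\sigma(\rho v+\varphi\eta)^2\\
+\big[c_1\eta^2+4\rho\eta\,\p\cdot\boldsymbol\xi+c_2|\boldsymbol\xi|^2\big],
\end{multline*}
where $c_1=3\rho^2-1+|\p|^2-3\sigma\varphi^2$ and $c_2=\rho^2-\frac1{12}$. In $\KK$,
\[
c_1>\tfrac16+4|\p|^2>\tfrac{50}{11}|\p|^2,\qquad c_2>\tfrac{22}{25}\rho^2 .
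\]
Hence $c_1c_2>4\rho^2|\p|^2$, and the bracket is positive definite in
$(\eta,\boldsymbol\xi)$. The whole form is therefore positive definite, and
compactness gives $c$.
\end{proof}

\subsection{The inner problem---leading term}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
{\em Step 1: The potential.} Let $\rho\ge m$ be any bounded continuous function. By
the Lax-Milgram lemma there is a unique $\varphi\in H^2(\R_+)$ with
$\sigma\varphi''=\rho^2\varphi$ and $\sigma\varphi'(0)=-m^2b$. Set
$q=m^2b+\sigma\varphi'$ and $p=q/\rho^2$.

The function $\varphi\varphi'$ is nondecreasing and tends to $0$, so
$\varphi\varphi'\le0$. Consequently $\sigma\varphi'^2$ and
$\sigma\varphi'^2-m^2\varphi^2$, whose derivatives are $2\rho^2\varphi\varphi'$ and
$2(\rho^2-m^2)\varphi\varphi'$, both decrease to $0$. In particular
$\sigma\varphi'$ stays between $-m^2b$ and $0$, and
\begin{equation}\label{two}
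|q|+\sigma|\varphi'|=m^2|b|,\qquad m|\varphi|\le\sqrt\sigma\,|\varphi'| .
\end{equation}
Since $m\le1$, we obtain
$|p|+\sqrt\sigma|\varphi|\le m^{-2}(|q|+\sigma|\varphi'|)=|b|$, which is
\eqref{bound}. Moreover $(\varphi^2)'\le-2m\sigma^{-1/2}\varphi^2$. Hence $\varphi$
and $\sigma\varphi'=-\int_\tau^\infty\rho^2\varphi$ are
$\OO(e^{-m\tau/\sqrt\sigma})$.

\medskip\noindent{\em Step 2: Existence.} It remains to solve
\[
\rho''=\Lambda(\rho,q):=\rho(\rho^2+a^2-1)+q^2\rho^{-3},\qquad\rho'(0)=0 .
\]
For $m\le\rho\le1$, \eqref{two} gives
\begin{equation}\label{Lambda}
\begin{gathered}
\tfrac16<3m^2-1-3b^2\le\partial_\rho\Lambda\le3,\\
-C|\varphi'|\le\Lambda(m,q)=m^{-3}(q^2-m^4b^2)\le0\le\Lambda(1,q).
\end{gathered}
\end{equation}
Let $E_\lambda$ be the inverse of $\lambda-\partial_\tau^2$ on bounded functions,
with the Neumann condition. It acts by convolving the even extension with
$e^{-\sqrt\lambda|\tau|}/(2\sqrt\lambda)$, a positive kernel of mass $1/\lambda$.
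By \eqref{Lambda}, $3m\le3\rho-\Lambda(\rho,q)\le3$. Therefore
\[
\rho\mapsto E_3\big(3\rho-\Lambda(\rho,q)\big),
\]
with $q$ defined from $\rho$ by Step 1, maps the closed convex set
$\{m\le\rho\le1\}$ of $C([0,\infty))$ into itself.

We use the topology of locally uniform convergence. The image is uniformly
Lipschitz, hence relatively compact. The map is continuous, because
$\rho_n\to\rho$ implies
$\|\varphi_n-\varphi\|_{2,2}\le C\|(\rho_n^2-\rho^2)\varphi\|_2\to0$. The
Schauder-Tychonoff theorem gives a fixed point, which solves \eqref{inner}.

By \eqref{Lambda}, $(\frac16-\partial_\tau^2)(\rho-m)\le C|\varphi'|$. Thus
$0\le\rho-m\le CE_{1/6}|\varphi'|$, and $\rho-m$ decays exponentially. By the
equations, so do $p-b$ and all derivatives of $w_z$. The rate can be chosen to
depend only on $\sigma$.

\medskip\noindent{\em Step 3: Uniqueness.} We have $m>5/6$, and Step 1 applies to
any solution in the stated class. So for such a solution $(\rho,(a,p),\varphi)$
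takes values in $\KK$. Given two solutions, let $Z_1,Z_2$ be the corresponding
vectors $(\rho,\varphi,(0,\rho'),(a,p),(0,\varphi'))$. Subtract the two systems and
test with the differences of $\rho$, $p$ and $3\sigma\varphi$. This gives
\[
\int_0^\infty\big(G(Z_1)-G(Z_2)\big)\cdot(Z_1-Z_2)=0 .
\]
Since $\KK$ is convex, Lemma~\ref{lem:key} forces $Z_1=Z_2$.
\end{proof}

The linearization of \eqref{inner} at this solution is
\[
L_z(\eta,\xi,v)=\begin{pmatrix}
-\eta''+(3\rho^2+a^2+p^2-1)\eta+2\rho p\,\xi\\
\rho^2\xi+2\rho p\,\eta-\sigma v'\\
-\sigma v''+\rho^2v+2\rho\varphi\eta\\
\big(\eta'(0),\ \sigma v'(0)\big)
\end{pmatrix}.
\]
Let $H^n_\gamma=e^{-\gamma\tau}H^n(\R_+)$ and
\[
X^n_\gamma=H^{n+2}_\gamma\times H^{n+1}_\gamma\times H^{n+2}_\gamma,\qquad
Y^n_\gamma=H^n_\gamma\times H^{n+1}_\gamma\times H^n_\gamma\times\R^2 .
\]

\begin{lemma}\label{lem:linear}
Let $\beta<11/36$. For all small $\gamma>0$ and all $n\ge0$, the operator
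$L_z:X^n_\gamma\to Y^n_\gamma$ is an isomorphism whenever $|z|^2<\beta$. On this
disc, $w_z\in X^n_\gamma$ and $L_z^{-1}$ are smooth functions of $z$.
\end{lemma}

\begin{proof}
By \eqref{bound} and $m\le\rho\le1$, the values of $(\rho,(a,p),\varphi)$ lie in a
compact subset of $\KK$ independent of $z$. Pair the first three rows of $L_z$ with
$e^{2\gamma\tau}(\tilde\eta,\tilde\xi,3\sigma\tilde v)$ and integrate the second
derivatives by parts, treating the boundary terms as data. We get a bounded
bilinear form on $H^1_\gamma\times H^0_\gamma\times H^1_\gamma$, whose diagonal
value is
\[
\int_0^\infty e^{2\gamma\tau}
\big[DG\,Y\cdot Y+2\gamma(\eta\eta'+3\sigma^2vv')\big],\quad
Y=\big(\eta,v,(0,\eta'),(0,\xi),(0,v')\big).
\]
By Lemma~\ref{lem:key} it is coercive for small $\gamma$. The Lax-Milgram lemma
gives a unique weak solution for any data in $Y^n_\gamma$. Solving the three rows
for $\eta''$, $\xi$ and $v''$ shows inductively that it lies in $X^n_\gamma$.

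The left sides of \eqref{inner} are polynomial in $w=(\rho-m,p-b,\varphi)$, and the
first three vanish at $w=0$. They therefore define a smooth map of $(z,w)$,
$w\in X^n_\gamma$, into $Y^n_\gamma$. The implicit function theorem gives a smooth
local branch of solutions through each $w_z$. The values of these solutions remain
in the open set $\KK$, so by the argument of Step 3 the branch is $z\mapsto w_z$.
Hence $w_z$, $L_z$ and $L_z^{-1}$ are smooth in $z$.
\end{proof}

\subsection{The inner problem---higher order terms}

Let $\EE^l$ be the set of functions of $(s,\tau)$ that belong to
$C^{l,\alpha}(\partial\Omega;H^n_\gamma)$ for some $\gamma>0$ and all $n$. It is
closed under products, under multiplication by $\tau$ or by a $C^{l,\alpha}$
function of $s$, and under $\partial_\tau$ and $\int_\tau^\infty$. Since $z(s)$ is of
class $C^{N+1,\alpha}$, Lemma~\ref{lem:linear} gives $W_0\in\EE^{N+1}$. We look for
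\[
W_k=(\varrho_k,\upsilon_k,\psi_k)\in\EE^{N+1-k},\qquad
W=(\varrho,\upsilon,\psi)=\sum_{k<N}\epsilon^kW_k .
\]

Let $\es$ be the unit tangent, $\et=-\n$, $\kappa\in C^{N,\alpha}$ the curvature, and
$\gf=1-\epsilon\tau\kappa$. In a fixed collar of $\partial\Omega$,
\[
\nabla_\epsilon=\et\partial_\tau+\epsilon\gf^{-1}\es\partial_s,\qquad
\Delta_\epsilon=\partial_\tau^2-\epsilon\kappa\gf^{-1}\partial_\tau
+(\epsilon\gf^{-1}\partial_s)^2 .
\]
Put $\rho=r+\varrho$ and $\p=\nabla\theta+\nabla_\epsilon\upsilon$. Adding $W$ to
$U_o$ changes $F$, $\J$ and $P$ by
\begin{equation}\label{diff}
\begin{aligned}
\hat F&:=-\Delta_\epsilon\varrho+\rho(\rho^2+|\p|^2-1)-r(r^2+|\nabla\theta|^2-1),\\
S\es+\gf^{-1}Q\et&:=\rho^2\p-r^2\nabla\theta-\sigma\nabla_\epsilon\psi,\\
\hat P&:=-\sigma\Delta_\epsilon\psi+\rho^2\psi .
\end{aligned}
\end{equation}
After multiplying out, every term contains a component of $W$ or one of its
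derivatives, and so decays exponentially in $\tau$.

We expand \eqref{diff} in $\epsilon$ at fixed $(s,\tau)$. If $u$ is $r_i$ or a
component of $\nabla\zeta_i$ in the frame $(\es,\et)$, then \eqref{reg} gives
\[
\epsilon^iu(s,\epsilon\tau)=\sum_{l<N-i}\epsilon^{i+l}\frac{\tau^l}{l!}\,
\partial_t^lu(s,0)+\OO\big(\epsilon^N(1+\tau)^N\big).
\]
Likewise $\gf^{-1}=\sum_{l<N}(\epsilon\tau\kappa)^l+\OO(\epsilon^N(1+\tau)^N)$. In
both formulas one derivative is left over, so the remainders keep their bounds
after $\nabla_\epsilon$ is applied. Each derivative in $s$ or $t$ that we have used
comes with a factor $\epsilon$. Hence
\begin{equation}\label{expand}
(\hat F,\hat P,Q,S)=\sum_{k<N}\epsilon^k(\hat F_k,\hat P_k,Q_k,S_k)
+\OO(\epsilon^Ne^{-\gamma\tau}),
\end{equation}
where the $k$th coefficient lies in $\EE^{N+1-k}$ and involves only terms of index
at most $k$. As $W_k\in\EE^2$ for all $k<N$, the remainders of $Q$ and $S$ also keep
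their bound after $\nabla_\epsilon$ is applied.

For $k=0$, the triple $(\hat F_0,Q_0,\hat P_0)$ consists of the left sides of the
three equations in \eqref{inner}, so it vanishes. For $k\ge1$, the triple
$(\hat F_k,Q_k,\hat P_k)$ equals the first three rows of
$L_{z(s)}(\varrho_k,\upsilon_k',\psi_k)$ plus an element of $\EE^{N+1-k}$ that does
not depend on $W_k$. Finally, define the stream functions
\[
\Psi_k=\int_\tau^\infty S_k\ \in\EE^{N+1-k}.
\]

\begin{lemma}\label{lem:terms}
The terms in \eqref{approx} can be chosen with the above regularity so that
\begin{equation}\label{outerk}
F_k=0,\quad\Div\J_k=0,\quad\J_k\cdot\n=\partial_s\Psi_{k-1}(s,0)
\end{equation}
for $1\le k\le N$, and
\begin{equation}\label{innerk}
\hat F_k=\hat P_k=0,\quad Q_k=\partial_s\Psi_{k-1},\quad
\varrho_k'(s,0)=\partial_\n r_{k-1},\quad\psi_k'(s,0)=0
\end{equation}
for $1\le k<N$.
\end{lemma}

\begin{proof}
Suppose the terms of index less than $k$ are known. The function
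$\partial_s\Psi_{k-1}(\cdot,0)$ is of class $C^{N+1-k,\alpha}$ and has zero mean, so
Lemma~\ref{lem:outer} solves \eqref{outerk}. If $k<N$, then \eqref{innerk}
prescribes $L_{z(s)}(\varrho_k,\upsilon_k',\psi_k)$ as a known element of
$C^{N+1-k,\alpha}(\partial\Omega;Y^n_\gamma)$, for small $\gamma$ and all $n$.
Lemma~\ref{lem:linear} gives a solution in $\EE^{N+1-k}$, and we set
$\upsilon_k=-\int_\tau^\infty\upsilon_k'$.
\end{proof}

\section{Uniform approximation}\label{sec:uniform}

Fix a smooth cutoff $\Upsilon(t)$, supported in the collar and equal to $1$ near
$t=0$. (A cutoff of width $\epsilon^\iota$ with $0<\iota<1$, as in \cite{ABGS},
changes only exponentially small terms.) Since $r_N$ is only $C^{1,\alpha}$, we
replace it in $U_o$ by a function $r_N^\epsilon\in C^2(\bar\Omega)$ with
\begin{equation}\label{moll}
\epsilon^{-1}|r_N^\epsilon-r_N|+|\nabla r_N^\epsilon|+\epsilon|D^2r_N^\epsilon|\le C .
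\end{equation}
Mollifying a Lipschitz extension of $r_N$ at scale $\epsilon$ gives such a function.
If $r_N\in C^2(\bar\Omega)$ we keep $r_N^\epsilon=r_N$. The replacement does not
affect \eqref{expand}, where $r_N$ enters only the remainder, through its $C^1$
norm. This completes the definition of
$U_0=(\rho_0,\chi_0,\varphi_0)=U_o+\Upsilon W$, where $\varphi_0=\epsilon^2\phi_0$
and the mean of $\chi_0$ is subtracted.

We now regard all functions as defined on $\Omega_\epsilon$, where $\nabla_\epsilon$
becomes the ordinary gradient. Norms are taken in $\Omega_\epsilon$ until further
notice. The weak form of \eqref{system} is
\begin{equation}\label{weak}
\int_{\Omega_\epsilon}G(Z(U))\cdot Z(\tilde V)
-\int_{\partial\Omega_\epsilon}j\,(\tilde\omega-3\sigma\tilde v)=0
\quad\text{for all }\tilde V=(\tilde\eta,\tilde\omega,\tilde v)\in H^1 .
\end{equation}
Let $\mathcal Y$ be the space of $\R^8$-valued functions
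$R=(R_1,R_2,{\bf R}_3,{\bf R}_4,{\bf R}_5)$ with $R_1,R_2\in L^2$ and
${\bf R}_3,{\bf R}_4,{\bf R}_5\in H^1$, with the product norm.

\begin{lemma}\label{lem:residual}
For $U=U_0$, the left side of \eqref{weak} equals
$\int_{\Omega_\epsilon}R^0\cdot Z(\tilde V)$, where
$\|R^0\|_{\mathcal Y}\le C\epsilon^{N-1/2}$.
\end{lemma}

\begin{proof}
Let $\Psi=\Upsilon\sum_{k<N}\epsilon^k\Psi_k$ and
\[
{\bf K}=\sum_{k\le N}\epsilon^k\J_k-\Psi'\,\es+\epsilon\gf^{-1}\partial_s\Psi\,\et,
\qquad
{\bf B}=\epsilon^{N-1}\Upsilon e^{-\tau}\,
\nabla_\epsilon(r_{N-1}+\epsilon r_N^\epsilon).
\]
The last two terms of ${\bf K}$ form a rotated gradient. So \eqref{outerk} gives
$\Div{\bf K}=0$ and ${\bf K}\cdot\n=j$. The boundary conditions in \eqref{inner} and
\eqref{innerk} give $-\sigma\nabla_\epsilon\varphi_0\cdot\n=j$ and
$\nabla_\epsilon\rho_0\cdot\n={\bf B}\cdot\n$. Integrating by parts, we obtain the
stated identity with
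\[
R^0=\big(F(U_0)+\nabla_\epsilon\!\cdot{\bf B},\ \ 3\sigma P(U_0),\ \ {\bf B},\ \
\J(U_0)-{\bf K},\ \ 0\big).
\]

Call a function negligible if it is
$\OO(\epsilon^{N+1}+\epsilon^Ne^{-\gamma\tau})$. Its norm in $L^2(\Omega_\epsilon)$ is
then $\OO(\epsilon^{N-1/2})$. By \eqref{moll}, ${\bf B}$ and
$\nabla_\epsilon{\bf B}$ are negligible. By \eqref{outerk} and \eqref{moll}, so are
$F(U_o)$, the difference $\J(U_o)-\sum_{k\le N}\epsilon^k\J_k$, and $\nabla_\epsilon$
of this difference.

It remains to consider the layer terms. Where $\Upsilon\ne1$ they are exponentially
small in $1/\epsilon$. Where $\Upsilon=1$, their contributions to $F(U_0)$, $P(U_0)$
and $\J(U_0)-{\bf K}$ are
\[
\hat F,\qquad\hat P,\qquad(S+\Psi')\,\es+\gf^{-1}(Q-\epsilon\partial_s\Psi)\,\et .
\]
By \eqref{inner}, \eqref{innerk} and $\Psi_k'=-S_k$, all terms of order less than $N$
in \eqref{expand} cancel. These three quantities are therefore negligible, and so
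is $\nabla_\epsilon$ of the last.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Write $\nabla$ for the gradient in $\Omega_\epsilon$, and put $Z_0=Z(U_0)$ and
$M=DG(Z_0)$. By construction, $Z_0$ and $\nabla Z_0$ are bounded uniformly in
$\epsilon$. Let $\mathcal X$ be the space of $V=(\eta,\omega,v)\in H^2$ with
$\int\omega=0$, normed by $\|V\|_{\mathcal X}=\|Z(V)\|_{1,2}$.

\medskip\noindent{\em Step 1: For each $R\in\mathcal Y$ there is a unique
$V=TR\in\mathcal X$ with
\begin{equation}\label{lin}
\int MZ(V)\cdot Z(\tilde V)=\int R\cdot Z(\tilde V)\quad\text{for all }\tilde V\in H^1,
\end{equation}
and $\|TR\|_{\mathcal X}\le C\|R\|_{\mathcal Y}$.}

Up to a uniform error $\OO(\sqrt\epsilon)$, the triple
$(\rho_0,\nabla\chi_0,\varphi_0)$ equals the inner profile
$(\rho,a\es+p\et,\varphi)$ where $t\le\sqrt\epsilon$, and equals
$(r_0,\nabla\zeta,0)$ elsewhere. For small $\epsilon$ it therefore lies in a fixed
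compact subset of $\KK$. Lemma~\ref{lem:key} and the Lax-Milgram lemma give a unique
solution $V\in H^1$ with $\int\omega=0$, and $\|Z(V)\|_2\le C\|R\|_2$.

For the second derivatives we use the $H^2$ estimate for the Neumann problem
\cite{ADN}. If $u\in H^1$ satisfies
$\int\nabla u\cdot\nabla\tilde u=\int(f\tilde u+{\bf g}\cdot\nabla\tilde u)$ for all
$\tilde u\in H^1$, then
\begin{equation}\label{H2}
\|D^2u\|_2\le C\big(\|f\|_2+\|\nabla{\bf g}\|_2+\epsilon\|{\bf g}\|_2\big).
\end{equation}
This is the estimate in $\Omega$ after dilation, so $C$ is independent of
$\epsilon$. The equations for $\eta$ and $v$ in \eqref{lin} have this form. Hence
$\|\eta\|_{2,2}+\|v\|_{2,2}\le C\|R\|_{\mathcal Y}$. The remaining equation is
\[
\int\rho_0^2\nabla\omega\cdot\nabla\tilde\omega=\int{\bf h}\cdot\nabla\tilde\omega,
\qquad{\bf h}={\bf R}_4+\sigma\nabla v-2\rho_0\eta\nabla\chi_0,
\]
and $\|{\bf h}\|_{1,2}\le C\|R\|_{\mathcal Y}$. Taking
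$\tilde\omega=\rho_0^{-2}\tilde u$ puts it in the same form, with
${\bf g}=\rho_0^{-2}{\bf h}$ and
$f=({\bf h}-\rho_0^2\nabla\omega)\cdot\nabla\rho_0^{-2}$. So \eqref{H2} gives
$\|D^2\omega\|_2\le C\|R\|_{\mathcal Y}$.

\medskip\noindent{\em Step 2: The contraction.} Let
$\mathcal N(V)=G(Z_0+Z(V))-G(Z_0)-MZ(V)$. By Lemma~\ref{lem:residual}, $U_0+V$
solves \eqref{weak} if
\begin{equation}\label{fixed}
V=-T\big(R^0+\mathcal N(V)\big).
\end{equation}
The first two components of $\mathcal N(V)$ are sums of quadratic and cubic
monomials in $\eta,v,\nabla\omega$ with bounded coefficients. The fourth is
$\eta^2\nabla\chi_0+(2\rho_0\eta+\eta^2)\nabla\omega$, and the others vanish.

The domains $\Omega_\epsilon$, $\epsilon\le1$, satisfy the cone condition with one
fixed cone. The embeddings $H^1\subset L^4\cap L^6$ and $H^2\subset L^\infty$
therefore hold with uniform constants \cite[Theorem 4.12]{AF}. They imply
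$\|\eta f\|_{1,2}\le C\|\eta\|_{2,2}\|f\|_{1,2}$. Thus, on the unit ball of
$\mathcal X$,
\[
\|\mathcal N(V_1)-\mathcal N(V_2)\|_{\mathcal Y}\le
C\big(\|V_1\|_{\mathcal X}+\|V_2\|_{\mathcal X}\big)\|V_1-V_2\|_{\mathcal X}.
\]
Since $\mathcal N(0)=0$ and $\|TR^0\|_{\mathcal X}\le C_1\epsilon^{N-1/2}$, for small
$\epsilon$ the right side of \eqref{fixed} is a contraction of the closed ball of
radius $2C_1\epsilon^{N-1/2}$. Let $V$ be its fixed point. As $\|\eta\|_\infty$ is
small, $\rho_0+\eta>0$. So $U_0+V$ gives an $H^2$ solution of \eqref{main}, which is
classical by elliptic regularity.

\medskip\noindent{\em Step 3: Return to $\Omega$.} Undoing the dilation multiplies
the $L^2$ norm of an $i$th derivative by $\epsilon^{1-i}$. Since
$(\rho_1,\chi_1,\phi_1)=(\eta,\epsilon\omega,v)$, we have in $\Omega$
\begin{align*}
\|D^i\rho_1\|_2+\|D^i\phi_1\|_2&\le C\epsilon^{N+1/2-i}\qquad(i=0,1,2),\\
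\|D^{i+1}\chi_1\|_2&\le C\epsilon^{N+1/2-i}\qquad(i=0,1).
\end{align*}
Together with Poincar\'e's inequality for $\chi_1$, this proves \eqref{est1} and
\eqref{est2}.
\end{proof}

\begin{remark}\label{rem:literal}
Dropping the factors $\epsilon$ and $\epsilon^2$ in \eqref{rem} costs at most
$\epsilon^{-2}$. The unweighted inequalities printed in \cite{ABGS}, with right
sides $C\epsilon^{5/2}$ and $C\epsilon^{3/2}$, therefore follow from the case $N=4$.
They also hold when $\partial\Omega$ and $j$ are only $C^{3,\alpha}$, with a less
explicit approximation. Take $N=1$ and iterate \eqref{fixed} from $V_0=0$. The
contraction constant is $\OO(\epsilon^{1/2})$, so
$\|V-V_6\|_{\mathcal X}\le C\epsilon^{7/2}$. Step 3 then gives those inequalities
with $U_0+V_6$ in place of $U_0$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
We work in $\Omega$. The assumed bounds make $\rho_1$ bounded in $H^2$, hence in
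$L^\infty$. They also show that
\[
\J(U)-\J(U_0)=\rho^2\nabla\chi_1+(\rho+\rho_0)\rho_1\nabla_\epsilon\chi_0
-\sigma\epsilon\nabla\phi_1
\]
is $\OO(\epsilon^2)$ in $L^2$. Since $r_1=\zeta_1=0$ and $Q_0=0$, \eqref{diff} gives
\[
\J(U_0)=\J_0+\Upsilon S_0\,\es+\OO(\epsilon^2+\epsilon e^{-\gamma\tau}),\qquad
S_0=a\,\varrho_0(2m+\varrho_0).
\]
The field $\J(U)-\J_0$ is divergence free and tangent to $\partial\Omega$. Hence, for
every smooth $\omega$,
\[
0=\frac1\epsilon\int_\Omega\big(\J(U)-\J_0\big)\cdot\nabla\omega
\ \xrightarrow[\epsilon\to0]{}\ \int_{\partial\Omega}\Psi_0(s,0)\,\partial_s\omega\,ds .
\]
So $\Psi_0(s,0)=\partial_s\zeta\int_0^\infty\varrho_0(2m+\varrho_0)\,d\tau$ is
constant on each component of $\partial\Omega$. The constant is zero, because
$\partial_s\zeta$ vanishes somewhere on that component.

As $\varrho_0\ge0$, it follows that $\varrho_0(s,\cdot)\equiv0$ wherever
$\partial_s\zeta\ne0$. At such a point the first equation in \eqref{inner} gives
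$p^2\equiv b^2$. The second equation and the boundary condition give $p(0)=0$. Thus
$b=0$ and $j=0$ there.
\end{proof}

The same obstruction can be seen in \cite[Section 3.2]{ABGS}. The first-order
equation for the current is integrated there from $\tau=\infty$, and the result is
compatible with the boundary condition on the phase only if
$\partial_s\Psi_0(s,0)=0$. In our construction the outer term $\zeta_1$ absorbs
this flux, through \eqref{outerk}.

\end{document}
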